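\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumptions}{Standing assumptions}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\BT{\mathcal B_\delta^{1-\epsilon}}
\def\CT{\mathcal C_\delta}
\def\LL{\mathcal L}
\def\NN{\mathcal N_\delta}
\def\W{\mathcal W}
\def\one{\mathbf 1}
\def\ZZ{\mathbf Z}

\title{The exact ratio of dynamical blanket and cover times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jurga and Todd asked which dynamical systems have comparable blanket and cover times, and how the comparison depends on the precision $\epsilon$. For every H\"older Gibbs measure of an expanding interval map with finitely many full branches, we prove that the ratio of the two expectations is asymptotic to
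$1/(\epsilon+(1-\epsilon)\log(1-\epsilon))$
as the spatial scale tends to zero, uniformly in $\epsilon\in(0,1)$. The limit depends on neither the map nor the measure. We also find the first-order asymptotics of each time separately.

More generally, for any interval map with a non-atomic invariant measure and summable mixing coefficients for intervals, the ratio is $O(\epsilon^{-2})$ at every scale. The proofs combine exponential moments of visit counts with chaining, a second moment argument and a transience estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Borel map of $I=[0,1]$ which preserves a non-atomic Borel probability measure $\mu$. A \emph{$\delta$-ball} is a set $(y-\delta,y+\delta)\cap I$ with $y\in\operatorname{supp}\mu$. For $U\subset I$ let
\[
V_N(U):=\sum_{k=0}^{N-1}\one_U\circ f^k
\]
count the visits to $U$ before time $N$. Following Jurga and Todd \cite{JTcover,JT}, for $\delta,\epsilon\in(0,1)$ we consider the \emph{cover time} and the \emph{blanket time}
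\begin{align*}
\CT&:=\inf\{N\ge1: V_N(B)\ge1\text{ for every $\delta$-ball }B\},\\
\BT&:=\inf\{N\ge1: V_N(B)\ge(1-\epsilon)N\mu(B)\text{ for every $\delta$-ball }B\}.
\end{align*}
These are random variables on $(I,\mu)$, and $\CT\le\BT$. The first records when the orbit has been everywhere, and the second when every ball has received nearly its fair share of visits. This paper determines the factor by which they differ.

\subsection{Background and earlier work}

Blanket times of random walks on graphs were introduced by Winkler and Zuckerman \cite{WZ}. Their conjecture that blanket and cover times are comparable was proved by Ding, Lee and Peres \cite{DLP}. In \cite[Question 1.2]{JT}, Jurga and Todd ask which dynamical systems satisfy
\begin{equation}\label{eq:question}
\E\BT\le K_\epsilon\,\E\CT\qquad\text{for all small }\delta,
\end{equation}
and how $K_\epsilon$ depends on $\epsilon$.

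Their main result \cite[Theorem 1.3]{JT} concerns Gibbs measures of expanding maps with finitely many full branches. It states that
\begin{equation}\label{eq:JT}
\E\BT\lesssim \epsilon^{-2-1/d}\,\delta^{-D}\log(1/\delta),
\end{equation}
where $d$ and $D$ are the scaling exponents of the largest and the smallest measure of a $\delta$-ball. They obtain the factor $\epsilon^{-2}$ when only the members of one minimal cover are tested \cite[Theorem 2.1]{JT}. The known bounds on the cover time in this class are $\delta^{-D}\lesssim\E\CT\lesssim\delta^{-D}\log(1/\delta)$, so \eqref{eq:JT} does not give \eqref{eq:question} in general. It does so for an absolutely continuous invariant probability measure (acip), with $K_\epsilon=O(\epsilon^{-3})$.

The logarithmic corrections to the cover time are delicate. For self-similar measures, Jurga and Morris \cite{JM} showed that the correction is either of order $\log(1/\delta)$, or lies between $\log\log(1/\delta)$ and its square. For Ahlfors regular measures, it is asked after \cite[Theorem 2.1]{JTcover} whether $\E\CT/(\delta^{-D}\log(1/\delta))$ converges. Further results on dynamical cover times can be found in \cite{BJK,Sh,Zh}.

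\medskip
\noindent\textbf{Notation.} We write $\PP$ and $\E$ for probability and expectation when the initial point has law $\mu$. The letters $c,C$ denote positive constants which may change from line to line. They never depend on $\delta$, $\epsilon$ or time, and the same is true of the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$. The length of an interval $U$ is $|U|$.

\subsection{The systems and the results}

We work with two classes of systems.

\begin{assumptions}
The system $(f,\mu)$ satisfies one of the following.
\begin{enumerate}
\item[\textup{(G)}] The map $f$ has $M$ full $C^2$ branches, where $2\le M<\infty$, and $|Df^n|\ge c\Lambda^n$ for some $\Lambda>1$. The measure $\mu$ is the invariant Gibbs measure of a potential $\phi$ which is H\"older on each branch, normalised so that its pressure $P(\phi)$ is zero.
\item[\textup{(M)}] There is a summable sequence $\omega=(\omega_j)_{j\ge1}$ such that, for all intervals $U$, Borel sets $E$ and $j\ge1$,
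\[
|\mu(U\cap f^{-j}E)-\mu(U)\mu(E)|\le\omega_j\,\mu(E).
\]
\end{enumerate}
\end{assumptions}

Class (G) is the class studied in \cite{JT}, and (G) implies (M) by Lemma \ref{lem:GM}. The coefficients in (M) are essentially the $\phi$-dependence coefficients of Dedecker and Prieur \cite{DP}. Condition (M) holds whenever the transfer operator has a spectral gap on functions of bounded variation and the invariant density is bounded away from zero. It therefore allows non-Markov maps, infinitely many branches (as for the Gauss map) and Cantor repellers.

Let $\NN(p)$ be the largest number of pairwise disjoint $\delta$-balls, each of measure at most $p$. Define
\[
T_\delta:=\sup_{p>0}\frac{\log(1+\NN(p))}{p}
\qquad\text{and}\qquad
h(\epsilon):=\epsilon+(1-\epsilon)\log(1-\epsilon).
\]

\begin{thm}\label{thm:main}
Assume \textup{(G)}. Then
\[
\lim_{\delta\to0}\ \sup_{0<\epsilon<1}\left|h(\epsilon)\,\frac{\E\BT}{\E\CT}-1\right|=0 .
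\]
More precisely,
\begin{equation}\label{eq:L1}
\lim_{\delta\to0}\E\left|\frac{\CT}{T_\delta}-1\right|=0
\qquad\text{and}\qquad
\lim_{\delta\to0}\ \sup_{0<\epsilon<1}\E\left|\frac{h(\epsilon)\BT}{T_\delta}-1\right|=0 .
\end{equation}
\end{thm}

This settles the question of Jurga and Todd for all of their systems. The optimal constant in \eqref{eq:question} is asymptotically $1/h(\epsilon)$, which lies between $\epsilon^{-2}$ and $2\epsilon^{-2}$. In particular, the multifractal structure of $\mu$ enters only through $T_\delta$ and does not affect the dependence on $\epsilon$.

We prove the exact constant only under (G). Comparability, on the other hand, needs nothing but mixing.

\begin{thm}\label{thm:general}
Assume \textup{(M)}. There are $c,C>0$, depending only on $\omega$, such that for all $\delta,\epsilon\in(0,1)$,
\[
cT_\delta\le\E\CT\le\E\BT\le C\epsilon^{-2}T_\delta .
\]
Hence \eqref{eq:question} holds at every scale with $K_\epsilon=O(\epsilon^{-2})$.
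\end{thm}

To compare these results with \eqref{eq:JT} we need the size of $T_\delta$. Under (G), lift $\phi$ and $\chi:=\log|Df|$ to the full shift on $M$ symbols and put
\begin{equation}\label{eq:D}
D:=\max_\nu\frac{-\int\phi\,d\nu}{\int\chi\,d\nu},
\end{equation}
where $\nu$ ranges over shift-invariant probability measures. Call $\nu$ \emph{extremal} if it attains the maximum. We check in \S\ref{sec:mf} that this is the exponent $D$ of \eqref{eq:JT}.

\begin{thm}\label{thm:size}
Assume \textup{(G)}. For small $\delta$,
\[
\delta^{-D}\log\log(1/\delta)\lesssim T_\delta\lesssim\delta^{-D}\log(1/\delta).
\]
If some extremal measure has positive entropy, then $T_\delta\asymp\delta^{-D}\log(1/\delta)$. Otherwise $T_\delta=o(\delta^{-D}\log(1/\delta))$.
\end{thm}

Thus the order in $\delta$ of \eqref{eq:JT} is correct exactly in the positive entropy case. The lower bound is attained in Example \ref{eg}, which removes the square from the bound of \cite{JM} for piecewise linear maps in (G). Finally, for acips in (G) we can evaluate the limit asked about in \cite{JTcover}.

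\begin{cor}\label{cor:acip}
Assume \textup{(G)} and let $\mu$ be the acip, with continuous density $\rho>0$. As $\delta\to0$, uniformly in $\epsilon\in(0,1)$,
\[
\E\CT\sim\frac{\log(1/\delta)}{2\delta\min\rho}
\qquad\text{and}\qquad
\E\BT\sim\frac{\log(1/\delta)}{2\delta\, h(\epsilon)\min\rho}.
\]
\end{cor}

\textit{Structure of the paper.} Four key propositions are stated in \S\ref{sec:outline}. After collecting facts about Gibbs measures in \S\ref{sec:props}, we deduce Theorems \ref{thm:main} and \ref{thm:general} from the propositions in \S\ref{sec:main}. Estimates on visit counts are developed in \S\ref{sec:counts} and used to prove the propositions in \S\ref{sec:upper} and \S\ref{sec:lower}. Theorem \ref{thm:size} and Corollary \ref{cor:acip} are proved in \S\ref{sec:mf}.

\section{Outline of the proof and key propositions}\label{sec:outline}

\subsection{Relation to independent sampling}

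For independent samples from $\mu$, the count $V_N(B)$ is nearly Poisson. A ball of measure $p$ is then missed with probability about $e^{-Np}$. It receives less than $1-\epsilon$ of its share with probability about $e^{-h(\epsilon)Np}$. Balancing these against the number $\NN(p)$ suggests the times $T_\delta$ and $T_\delta/h(\epsilon)$. This is the classical mechanism behind the coupon collector problem and the Erd\H os--R\'enyi law \cite{ER}. Three things stand between this heuristic and Theorem \ref{thm:main}.

\begin{itemize}
\item There is a continuum of balls. As in \cite{WZ,JT} we use large deviations and a union bound, and as in \cite{JT} we approximate balls from inside. However, we control the leftover pieces by chaining, so the number of approximating sets does not depend on $\epsilon$.
\item Near periodic points, visits come in clusters and are not Poisson. We show that balls of nearly minimal measure always greatly outnumber the balls where this matters.
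\item The blanketing condition is not monotone in time. A lower bound must exclude every earlier time, and the number of time scales involved is unbounded as $\epsilon\to0$.
\end{itemize}

\subsection{The dynamical estimates}

Put $Z_N(U):=V_N(U)-N\mu(U)$. Call an integer $N\ge1$ \emph{good} if $Z_N(B)\ge-\epsilon N\mu(B)$ for all $\delta$-balls $B$, so that $\BT$ is the first good time.

Let $m_\delta>0$ be the least measure of a $\delta$-ball. The measure of a ball is continuous in its centre, so by compactness $\NN$ is a right-continuous step function. It vanishes below $m_\delta$ and is constant on $[1,\infty)$. Hence the supremum defining $T_\delta$ is attained at some $p_*\in[m_\delta,1]$, and
\begin{equation}\label{eq:T}
\NN(p)\le e^{pT_\delta},\qquad \log2\le m_\delta T_\delta\le p_*T_\delta\le\log\Bigl(2+\frac1{2\delta}\Bigr).
\end{equation}
Since $h(\epsilon)=\sum_{k\ge2}\epsilon^k/(k(k-1))$, the function $h$ increases to $h(1):=1$, and $h(\epsilon)/\epsilon^2$ extends continuously to $[0,1]$. In particular
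\begin{equation}\label{eq:h}
\frac{\epsilon^2}2\le h(\epsilon)\le\epsilon^2,\qquad
\lim_{s\uparrow1}\ \inf_{0<\epsilon\le1}\frac{h(s\epsilon)}{h(\epsilon)}=1 .
\end{equation}

The first proposition says that late times are good.

\begin{prop}\label{prop:late}
The estimate
\begin{equation}\label{eq:late}
\PP(N\text{ is not good})\le Ce^{-c\epsilon^2Nm_\delta}
\end{equation}
holds for all $\epsilon\in(0,1)$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item Under \textup{(M)}, for all $\delta$ and $N\ge C\epsilon^{-2}T_\delta$, with $c,C$ depending only on $\omega$.
\item Under \textup{(G)}, given $\eta\in(0,1)$, for $\delta\le\delta_0(\eta)$ and $N\ge(1+\eta)T_\delta/h(\epsilon)$, with $c,C$ depending on $\eta$ and the system.
\end{enumerate}
\end{prop}

The second is a lower bound in the spirit of Matthews \cite{Ma}.

\begin{prop}\label{prop:cover}
Under \textup{(M)} we have $\E\CT\ge cT_\delta$, with $c$ depending only on $\omega$.
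\end{prop}

The last two exclude intermediate and early good times, respectively.

\begin{prop}\label{prop:mid}
Assume \textup{(G)} and let $\eta\in(0,1/2)$. There are $c,C>0$ such that the following hold for small $\delta$ and all $\epsilon\in(0,1)$, $t>0$ and $p\in[m_\delta,1]$, where $n:=\NN(p)$.
\begin{enumerate}[\upshape(a)]
\item If $tp\le(1-2\eta)\log n$, then $\PP(\CT\le t)\le Cn^{-c}$.
\item If $h(\epsilon)tp\le(1-2\eta)\log n$, then $\PP([t/2,t]\text{ contains a good time})\le Cn^{-c}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:early}
Assume \textup{(G)}. For small $\delta$ and all $\epsilon\in(0,1)$,
\[
\PP(\BT\le\delta\epsilon^{-2})\le C\delta^{1/48}.
\]
\end{prop}

\section{Properties of the Gibbs systems}\label{sec:props}

In this section we assume (G) and take $\delta$ small.

\subsection{Coding and mixing}

Let $g_1,\dots,g_M$ be the inverse branches of $f$. For a word $w=w_1\cdots w_n$ put $|w|=n$, $g_w=g_{w_1}\circ\dots\circ g_{w_n}$ and $I_w=g_w(I)$. We call $I_w$ an \emph{$n$-cylinder}, and write $[w]$ for the corresponding cylinder in $\{1,\dots,M\}^\N$. Ergodic sums are denoted by $S_n$. The Gibbs property and bounded distortion give, at every point of $[w]$,
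\begin{equation}\label{eq:gibbs}
\mu(I_w)\asymp e^{S_n\phi},\qquad |I_w|\asymp e^{-S_n\chi}.
\end{equation}
Consequently
\begin{equation}\label{eq:qb}
\mu(I_{vw})\asymp\mu(I_v)\mu(I_w),\qquad |I_{vw}|\asymp|I_v||I_w| .
\end{equation}
We also use exponential $\psi$-mixing \cite[proof of Proposition 1.14]{Bo}. There is $\theta_0\in(0,1)$ such that, if $E$ is a union of $n$-cylinders and $E'$ is Borel, then
\begin{equation}\label{eq:psi}
|\mu(E\cap f^{-n-j}E')-\mu(E)\mu(E')|\le C\theta_0^{\,j}\mu(E)\mu(E')\qquad(j\ge0).
\end{equation}
By \eqref{eq:qb} each child of a cylinder carries a definite proportion of its measure. Increasing $\theta_0$, we may therefore assume that $\mu(I_w)\le\theta_0^{|w|}$.

\begin{lma}\label{lem:GM}
Condition \textup{(M)} holds with $\omega_j=A\theta^j$, for some $A\ge1$ and $\theta\in(0,1)$.
\end{lma}

\begin{proof}
An interval lies between two unions of $\lfloor j/2\rfloor$-cylinders which differ by at most two cylinders. Apply \eqref{eq:psi} to both unions and take $\theta=\theta_0^{1/2}$.
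\end{proof}

\subsection{Balls of small measure}

Let $\W_\delta$ be the set of words with $|I_w|<\delta\le|I_{w^-}|$, where $w^-$ is $w$ without its last letter. These words satisfy $|I_w|\asymp\delta$ and $|w|\asymp\log(1/\delta)$. Every $\delta$-ball contains $I_w$ for some $w\in\W_\delta$. For a large constant $R$, every $I_w$ with $w\in\W_{R\delta}$ contains a $\delta$-ball in its interior. Thus
\begin{equation}\label{eq:sandwich}
\#\{w\in\W_{R\delta}:\mu(I_w)\le p\}\le\NN(p)\le\#\{w\in\W_\delta:\mu(I_w)\le p\}.
\end{equation}

\begin{lma}\label{lem:light}
\begin{enumerate}[\upshape(a)]
\item $\NN(Cm_\delta)\ge c\log(1/\delta)$. Hence $m_\delta T_\delta\gtrsim\log\log(1/\delta)$.
\item $\NN(p)\ge c(p/m_\delta)^c$ for all $p\in[m_\delta,1]$.
\end{enumerate}
\end{lma}

\begin{proof}
Choose $w\in\W_\delta$ with $\mu(I_w)\le m_\delta$. For $0\le k\le|w|$ let $w^{(k)}$ be $w$ without its last $k$ letters. By \eqref{eq:qb} there is $C_1>1$ with
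\[
|I_{w^{(k)}}|\ge c\Lambda^k\delta,\qquad\mu(I_{w^{(k)}})\le C_1^km_\delta .
\]

(a) By \eqref{eq:qb}, altering one letter of a word changes the length and the measure of its cylinder by bounded factors. Fix a large $k$ and alter each letter of $w^{(k)}$ in turn. This gives $|w|-k$ distinct cylinders of the same generation, each of length at least $2\delta$ and measure at most $Cm_\delta$.

(b) Let $k$ be maximal with $C_1^km_\delta\le p$. Then $k\le|w|$, because $C_1^{|w|}m_\delta\ge1$. Packing $I_{w^{(k)}}$ with balls gives $\NN(p)\ge\max\{1,\lfloor c\Lambda^k/2\rfloor\}$, and the claim follows.
\end{proof}

\subsection{Short returns}

Call a set $U$ \emph{$L$-free} if $U\cap f^{-j}U=\emptyset$ for $1\le j\le L$.

\begin{lma}\label{lem:returns}
The following hold with $C$ independent of $L\ge1$.
\begin{enumerate}[\upshape(a)]
\item There is a set of at most $CM^L$ points which meets every $\delta$-ball that is not $L$-free.
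\item Among $K$ disjoint $\delta$-balls, at most $CM^LK$ ordered pairs $(U,U')$ satisfy $U\cap f^{-j}U'\neq\emptyset$ for some $1\le j\le L$.
\end{enumerate}
\end{lma}

\begin{proof}
There are at most $2M^L$ words with $1\le|w|\le L$.

(a) If $B$ is not $L$-free, then it contains $y$ and $g_w(y)$ for some $y$ and one of these words. The fixed point $z_w$ of $g_w$ satisfies
\[
|y-z_w|\le\sum_{k\ge0}|g_w^k(y)-g_w^{k+1}(y)|\le C\delta .
\]
So $B$ lies within $C'\delta$ of $z_w$. Every $\delta$-ball meets $\frac\delta2\mathbb Z$, so it suffices to take the points of $\frac\delta2\mathbb Z$ within $C'\delta$ of some $z_w$.

(b) Each interval $g_w(U')$ has length at most $C\delta$, so it meets boundedly many of the balls.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

If $\BT>N$ then $N$ is not good. So if \eqref{eq:late} holds for all $N\ge t$, summing over $N$ gives
\begin{equation}\label{eq:excess}
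\E(\BT-t)_+\le\frac{C}{\epsilon^2m_\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bound is Proposition \ref{prop:cover}. The upper bound follows from Proposition \ref{prop:late}(a) and \eqref{eq:excess}, since $1/m_\delta\le T_\delta/\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove \eqref{eq:L1}. Fix $\eta\in(0,1/3)$ and put $X=h(\epsilon)\BT/T_\delta$. All limits below are as $\delta\to0$ and are uniform in $\epsilon$. By Proposition \ref{prop:late}(b), \eqref{eq:excess} and Lemma \ref{lem:light}(a),
\begin{equation}\label{eq:up}
\E(X-1-\eta)_+\le\frac{C}{m_\delta T_\delta}\to0 .
\end{equation}

For the lower bound let $n_*=\NN(p_*)$. Then $\log(1+n_*)=p_*T_\delta\ge m_\delta T_\delta\to\infty$. For $j\ge0$ define
\[
t_j:=2^{-j}(1-3\eta)\frac{T_\delta}{h(\epsilon)},\qquad p_j:=\min\{1,2^jp_*\}.
\]
For small $\delta$ we have
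\begin{equation}\label{eq:tj}
h(\epsilon)t_jp_j\le(1-3\eta)p_*T_\delta\le(1-2\eta)\log n_*\le(1-2\eta)\log\NN(p_j).
\end{equation}
Suppose that $t_j\ge\delta\epsilon^{-2}$. There are at least $1/(2\delta)$ disjoint $\delta$-balls, so $m_\delta\le2\delta$. Hence \eqref{eq:h} and \eqref{eq:T} give $2^j\le2T_\delta/\delta\le m_\delta^{-3}$ for small $\delta$. It follows that $p_j/m_\delta\ge2^{j/3}$, and by Lemma \ref{lem:light}(b),
\[
\NN(p_j)\ge\max\{n_*,c2^{cj}\}.
\]
The intervals $[t_j/2,t_j]$ with $t_j\ge\delta\epsilon^{-2}$ cover all times between $\delta\epsilon^{-2}$ and $t_0$. Propositions \ref{prop:mid}(b) and \ref{prop:early} now give
\[
\PP(X\le1-3\eta)\le C\delta^{1/48}+C\sum_{j\ge0}\max\{n_*,c2^{cj}\}^{-c}\to0 .
\]
Together with \eqref{eq:up} this shows that $\limsup_{\delta\to0}\sup_\epsilon\E|X-1|\le4\eta$. Letting $\eta\to0$ proves the assertion about $\BT$.

Since $\CT\le\BT$, we obtain $\limsup\E(\CT/T_\delta-1)_+\le1/h(\epsilon)-1$ for every $\epsilon$, and the right side vanishes as $\epsilon\uparrow1$. Finally, \eqref{eq:tj} and Proposition \ref{prop:mid}(a) with $p=p_*$ give $\PP(\CT\le(1-3\eta)T_\delta)\to0$. This proves the assertion about $\CT$.
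\end{proof}

\section{Large deviations for visit counts}\label{sec:counts}

Let $\LL$ be the transfer operator with respect to $\mu$, defined by $\int\LL F\cdot G\,d\mu=\int F\cdot G\circ f\,d\mu$. It is positive and $\LL1=1$. Condition (M) says that $\|\LL^j\one_J-\mu(J)\|_{L^\infty(\mu)}\le\omega_j$ for intervals $J$. Throughout this section $U$ is a union of at most two intervals, $\mu(U)>0$ and $N\ge1$.

\subsection{A Gaussian lower tail}

Here we assume only (M), and all constants depend only on $\omega$. The first lemma uses the standard device of solving the Poisson equation.

\begin{lma}\label{lem:tail}
Let $\Phi=1+2\sum_j\omega_j$. For all $\lambda>0$,
\[
\PP(Z_N(U)\le-\lambda)\le2\exp\Bigl(-\frac{\lambda^2}{12\Phi N\mu(U)}\Bigr).
\]
\end{lma}

\begin{proof}
Write $p=\mu(U)$. As $V_N(U)\ge0$, we may assume that $\lambda=sNp$ with $s\le1$. The function $G=\sum_{j\ge1}(\LL^j\one_U-p)$ satisfies $|G|\le\Phi$, $\int G\,d\mu=0$ and $\LL G=G-\LL\one_U+p$. Set
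\[
u=\frac{s}{6\Phi},\qquad a=u(1-u\Phi),\qquad H=1-aG,\qquad \LL_uF=\LL((1-u\one_U)F).
\]
Then $|H-1|\le u\Phi\le1/2$, so $uH\ge a$. Therefore
\[
\LL_uH=H-ap+\LL(\one_U(a-uH))\le H-ap\le e^{-pu(1-2u\Phi)}H .
\]
Since $\LL_u$ is positive, $1\le2H$ and $\int H\,d\mu=1$, we get
\[
\E(1-u)^{V_N(U)}=\int\LL_u^N1\,d\mu\le2e^{-Npu(1-2u\Phi)} .
\]
By Markov's inequality and $-\log(1-u)\le u+u^2$,
\[
\PP\bigl(V_N(U)\le(1-s)Np\bigr)\le2e^{Np(-su+3\Phi u^2)}=2e^{-Nps^2/(12\Phi)}.\qedhere
\]
\end{proof}

Dyadic chaining turns this into maximal inequalities in space and in time.

\begin{lma}\label{lem:chain}
There are $c_1,C>0$ such that, for every interval $J$ with $\mu(J)>0$ and all $\lambda>0$,
\begin{align}
\PP\bigl(Z_N(J')\le-\lambda\text{ for some interval }J'\subset J\bigr)&\le Ce^{-c_1\lambda^2/(N\mu(J))},\label{eq:space}\\
\PP\bigl(Z_b(U)-Z_a(U)\le-\lambda\text{ for some }0\le a\le b\le N\bigr)&\le Ce^{-c_1\lambda^2/(N\mu(U))}.\label{eq:time}
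\end{align}
\end{lma}

\begin{proof}
Bisect $J$ repeatedly according to $\mu$, so that level $k$ is a partition into $2^k$ intervals (\emph{cells}) of equal measure. Put $\lambda_k=2^{-k/4}\lambda/14$, so that $2\sum_{k\ge0}\lambda_k<\lambda$. Let $x=\lambda^2/(N\mu(J))$. We may assume that $x\ge1$, since otherwise the claim is trivial. By Lemma \ref{lem:tail}, outside an event of probability at most
\[
\sum_{k\ge0}2^{k+1}e^{-c2^{k/2}x}\le Ce^{-c_1x},
\]
every cell of every level $k$ has $Z_N>-\lambda_k$.

Given $J'\subset J$, let $J'_k$ be the union of the level $k$ cells contained in $J'$. It is a disjoint union of at most two cells from each level up to $k$, and $\mu(J'\setminus J'_k)\le2^{1-k}\mu(J)$. Outside the exceptional event,
\[
Z_N(J')\ge Z_N(J'_k)-N\mu(J'\setminus J_k')\ge-2\sum_{i\ge0}\lambda_i-2^{1-k}N\mu(J).
\]
Letting $k\to\infty$ proves \eqref{eq:space}.

For \eqref{eq:time}, choose $r$ with $N\le2^r<2N$ and bisect $\{0,\dots,2^r-1\}$ instead. By invariance, the sum of $\one_U\circ f^i-\mu(U)$ over a cell of level $k$ has the law of $Z_{2^{r-k}}(U)$. Every interval of times is a disjoint union of at most two cells from each level, so the same union bound applies.
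\end{proof}

\subsection{Sharp exponential moments}

Now assume (G). Let $\theta$ be as in Lemma \ref{lem:GM}, put $\beta=\theta^{-1/4}$, and define
\[
\gamma_j:=\|\one_U(\LL^j\one_U-\mu(U))\|_{L^\infty(\mu)},\qquad
\Gamma(U):=\mu(U)+\sum_{j\ge1}\beta^j\gamma_j .
\]
We always have $\gamma_j\le2A\theta^j$. If $U$ is $L$-free and $j\le L$, then $\LL^j\one_U=0$ almost everywhere on $U$. In that case $\gamma_j=\mu(U)$, and so $\gamma_j\le(2A\theta^j\mu(U))^{1/2}$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma(U)\le C\bigl(\mu(U)^{1/2}+\theta^{L/2}\bigr)\qquad\text{if $U$ is $L$-free.}
\end{equation}

The next lemma compares $V_N(U)$ with a Poisson variable. Its error term is quadratic in $u$, which is what makes our results uniform in $\epsilon$. We use the convention $0^0=1$.

\begin{lma}\label{lem:laplace}
Let $c_0=\min\{1/4,(1-\beta^{-1})/2\}$ and suppose that $\Gamma(U)\le c_0$. Then for $0<u\le1$,
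\begin{equation}\label{eq:laplace}
\bigl|\log\E(1-u)^{V_N(U)}+uN\mu(U)\bigr|\le4u^2N\mu(U)\Gamma(U).
\end{equation}
Consequently, for $0<u<1$,
\begin{equation}\label{eq:sharp}
\PP\bigl(Z_N(U)\le-uN\mu(U)\bigr)\le e^{-(1-8\Gamma(U))h(u)N\mu(U)} .
\end{equation}
\end{lma}

\begin{proof}
Write $p=\mu(U)$, $\Gamma=\Gamma(U)$, $W_n=(1-u)^{V_n(U)}$, $a_n=\E W_n$ and $v_j=\LL^j\one_U-p$. Since $W_{n+1}=(1-u\one_U)\,W_n\circ f$,
\[
\Delta_n:=a_n-a_{n+1}=u\int_UW_n\circ f\,d\mu=upa_n+u\int v_1W_n\,d\mu .
\]
Also $\LL v_j=v_{j+1}$, so for $k\ge1$,
\[
\int v_jW_k\,d\mu=\int v_{j+1}W_{k-1}\,d\mu-u\int_Uv_j\cdot W_{k-1}\circ f\,d\mu .
\]
The last term has modulus at most $\gamma_j\Delta_{k-1}$. Iterating from $(j,k)=(1,n)$, and using $\int v_{n+1}\,d\mu=0$, we obtain
\begin{equation}\label{eq:rec}
|\Delta_n-upa_n|\le u\sum_{j=1}^n\gamma_j\Delta_{n-j}.
\end{equation}

We show by induction that $\Delta_n\le2upa_n$. Suppose this holds for all indices $k<n$. Since $2up\le1-\beta^{-1}$, we have $a_k\le\beta a_{k+1}$ for those $k$. Thus $\Delta_{n-j}\le2up\beta^ja_n$, and \eqref{eq:rec} gives
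\[
|\Delta_n-upa_n|\le2u^2p(\Gamma-p)a_n\le upa_n .
\]
This completes the induction, and shows that the last display holds for every $n$.

With $x=\Delta_n/a_n\le2up\le1/2$, we have $|\log(1-x)+x|\le x^2\le4u^2p^2$. Hence
\[
|\log(a_{n+1}/a_n)+up|\le2u^2p(\Gamma-p)+4u^2p^2\le4u^2p\Gamma .
\]
Summing over $n<N$ proves \eqref{eq:laplace}. By Markov's inequality the probability in \eqref{eq:sharp} is at most $(1-u)^{-(1-u)Np}a_N\le e^{-Np(h(u)-4u^2\Gamma)}$, and $u^2\le2h(u)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Say that a ball $B$ \emph{fails} if $Z_N(B)<-\epsilon N\mu(B)$. A \emph{$p$-bundle} is a non-empty family of $\delta$-balls which share a point and have measures in $[p,2p]$. Up to a small loss in the exponent, a whole bundle is no more likely to fail than one ball.

\begin{lma}\label{lem:bundle}
\begin{enumerate}[\upshape(a)]
\item Under \textup{(M)}, some member of a given $p$-bundle fails with probability at most $Ce^{-c\epsilon^2Np}$, where $c,C$ depend only on $\omega$.
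\item Under \textup{(G)}, for each $\kappa\in(0,1)$ there are $L$, $p_0$ and $C$ with the following property. If $p\le p_0$ and all members are $L$-free, then this probability is at most $Ce^{-(1-\kappa)h(\epsilon)Np}$.
\end{enumerate}
\end{lma}

\begin{proof}
The union of the bundle is an interval $J$ with $\mu(J)\le4p$. Part (a) follows from \eqref{eq:space} with $\lambda=\epsilon Np$.

For (b), use \eqref{eq:h} to choose $s\in(0,1/4)$ with $h((1-2s)\epsilon)\ge(1-\kappa/3)h(\epsilon)$ for all $\epsilon$. Fix an integer $q\ge\max\{24/\kappa,4/(c_1s^2)\}$. By \eqref{eq:Gamma} we can choose $L$ and $p_0$ so that $\Gamma\le\min\{c_0,\kappa/24\}$ for all $L$-free intervals of measure at most $2p_0$.

Partition $J$ into $q$ intervals (cells) of equal measure. For a member $B$ of the bundle, let $Q$ be the union of the cells contained in $B$. Then $Q$ is an $L$-free interval, $\mu(Q)\ge p-8p/q\ge(1-\kappa/3)p$, and $B\setminus Q$ consists of at most two subintervals of cells. If $B$ fails, then one of the following occurs.
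\begin{itemize}
\item $Z_N(Q)\le-(1-2s)\epsilon N\mu(Q)$. There are at most $q^2$ possible sets $Q$, so by \eqref{eq:sharp} the total probability is at most $q^2e^{-(1-\kappa/3)^3h(\epsilon)Np}$.
\item Some subinterval of a cell has $Z_N\le-s\epsilon Np$. By \eqref{eq:space} this has probability at most $Cqe^{-c_1s^2q\epsilon^2Np/4}\le Cqe^{-h(\epsilon)Np}$.
\end{itemize}
Since $(1-\kappa/3)^3\ge1-\kappa$, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:late}]
Take $\kappa=1$ in case (a) and $\kappa=\eta/10$ in case (b). Put $q_k=(1+\kappa)^km_\delta$ for $k\ge0$, and let class $k$ consist of the $\delta$-balls with measure in $[q_k,q_{k+1})$.

Choose a maximal disjoint subfamily of class $k$. It has at most $\NN(q_{k+1})$ members. Every ball of the class meets one of them, say with centre $y$, and so contains one of the points $y-\delta$, $y$, $y+\delta$. By \eqref{eq:T}, class $k$ is therefore a union of at most $3e^{(1+\kappa)q_kT_\delta}$ $q_k$-bundles.

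In case (a), Lemma \ref{lem:bundle}(a) shows that some ball of class $k$ fails with probability at most $Ce^{-q_k(c\epsilon^2N-2T_\delta)}$. This is at most $Ce^{-c\epsilon^2Nq_k/2}$ once $c\epsilon^2N\ge4T_\delta$.

In case (b), take $L$ and $p_0$ from Lemma \ref{lem:bundle}(b), and let $\delta$ be so small that all $\delta$-balls have measure at most $p_0$. Some $L$-free ball of class $k$ fails with probability at most
\[
C\exp\bigl(q_k[(1+\kappa)T_\delta-(1-\kappa)h(\epsilon)N]\bigr)\le Ce^{-\eta h(\epsilon)Nq_k/4}.
\]
By Lemma \ref{lem:returns}(a), the other balls of the class lie in at most $CM^L$ bundles. This number does not depend on $\delta$, and we apply Lemma \ref{lem:bundle}(a) to each of them.

In both cases we conclude that
\[
\PP(N\text{ is not good})\le C\sum_{k\ge0}e^{-c\epsilon^2Nm_\delta(1+\kappa)^k}.
\]
By \eqref{eq:T} and \eqref{eq:h}, $\epsilon^2Nm_\delta$ is bounded away from zero. So the sum is at most a constant times its first term.
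\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The cover time}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $U_1,\dots,U_K$ be disjoint $\delta$-balls of measure at most $p$, with $K\ge1$. We must show that $\E\CT\ge c\log(1+K)/p$, and may assume that $\E\CT<\infty$. Since $\PP(\CT\le N)\le Np$, we have $\E\CT\ge1/(4p)$. This deals with bounded $K$.

Let $(X_n)_{n\ge0}$ be a stationary backward orbit in the natural extension, so that $X_n$ has law $\mu$ and $f(X_{n+1})=X_n$. Then $(X_{n-1},\dots,X_0)$ has the law of a forward orbit of length $n$, and
\[
\E\bigl(F(X_{n+j})\mid X_0,\dots,X_n\bigr)=\LL^jF(X_n).
\]
For $0\le r<K$, let $\tau_r$ be the first $n$ such that $X_0,\dots,X_n$ miss exactly $r$ of the balls. The balls are disjoint, so no value of $r$ is skipped. Moreover $\PP(\tau_0\ge n)\le\PP(\CT>n)$, so $\E\tau_0\le\E\CT$.

By dominated convergence there is an integer $r_0=r_0(\omega)$ such that $\sum_j\min\{1,2r\omega_j\}\le r/4$ for all $r\ge r_0$. Let $r\ge r_0$ with $2r<K$, and put $b=\lfloor1/(8p)\rfloor$. Condition on the process up to time $\tau_{2r}$, and let $W$ be the union of the $2r$ balls not yet visited. The expected number of visits to $W$ in the next $b$ steps is at most
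\[
\sum_{j=1}^b\|\LL^j\one_W\|_\infty\le\sum_{j=1}^b\min\{1,2r(p+\omega_j)\}\le2rbp+\frac r4\le\frac r2 .
\]
With probability at least $1/2$ there are fewer than $r$ such visits, and then $\tau_r-\tau_{2r}\ge b+1$. Thus $\E(\tau_r-\tau_{2r})\ge1/(16p)$. Summing over $r=r_0,2r_0,4r_0,\dots$ gives $\E\tau_0\ge(\log_2K-C)/(16p)$.
\end{proof}

\subsection{Intermediate times}

We apply the second moment method to truncated exponential weights.

\begin{proof}[Proof of Proposition \ref{prop:mid}]
Constants may depend on $\eta$. We may assume that $n$ is large.

\smallskip
\emph{Step 1: choice of balls.} Let $L$ be the largest integer with $M^L\le n^{\eta/2}$. Take $n$ disjoint $\delta$-balls with measures in $[m_\delta,p]$. By Lemma \ref{lem:returns}(a), all but $Cn^{\eta/2}$ of them are $L$-free. By Lemma \ref{lem:light}(b), their measures fall into $O(\log n)$ dyadic ranges. So there are disjoint $L$-free balls $U_1,\dots,U_K$ and a number $q$ with
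\[
\frac{cn}{\log n}\le K\le n,\qquad \frac q2\le\mu(U_i)\le q,\qquad q\le\min\Bigl\{p,\frac2K\Bigr\}.
\]
Call $(i,j)$ \emph{separated} if $i\ne j$ and $U_i\cup U_j$ is $L$-free. By Lemma \ref{lem:returns}(b), at most $Cn^{\eta/2}K$ pairs are not separated. By \eqref{eq:Gamma}, we have $\Gamma=O(n^{-c})$ for each $U_i$ and for each union of a separated pair.

Fix an integer $N$ with $1\le N\le t$, and put
\[
\lambda_i=N\mu(U_i),\qquad R_i(s)=(1-s)^{V_N(U_i)}e^{s\lambda_i}.
\]
If $0<s\le1$ and $s^2Nq\le2\log n$, then \eqref{eq:laplace} gives
\begin{equation}\label{eq:R}
\E R_i(s)=1+O(n^{-c}),\qquad \E R_i(s)R_j(s)=1+O(n^{-c})\quad\text{for separated }(i,j).
\end{equation}

\smallskip
\emph{Step 2: the second moment.} Suppose that for one such $s$ we have random variables $Y_i$ with
\begin{equation}\label{eq:Y}
0\le Y_i\le\min\{R_i(s),n^{1-\eta}\},\qquad \E Y_i\ge1-O(n^{-c}).
\end{equation}
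Then $Y=\sum_iY_i$ satisfies $\E Y\ge K(1-O(n^{-c}))$ and
\[
\E Y^2\le K^2(1+O(n^{-c}))+Cn^{\eta/2}K\cdot n^{1-\eta}=K^2(1+O(n^{-c})).
\]
By the Cauchy--Schwarz inequality, $\PP(Y=0)\le1-(\E Y)^2/\E Y^2=O(n^{-c})$.

\smallskip
\emph{Step 3: the case $Nq\le(1-\eta)\log n$.} Take $s=1$ and $Y_i=R_i(1)=e^{\lambda_i}\one_{\{V_N(U_i)=0\}}$. Then \eqref{eq:Y} holds, so $\PP(\CT\le N)=O(n^{-c})$. With $N=\lfloor t\rfloor$ this proves (a), which is trivial if $t<1$. It also shows that in this case there is no good time up to $N$, except with probability $O(n^{-c})$.

\smallskip
\emph{Step 4: the case $Nq>(1-\eta)\log n$.} Assume the hypothesis of (b). Define $v\in(0,1)$ by $h(v)Nq=(1-\eta)\log n$. By \eqref{eq:h},
\begin{equation}\label{eq:v}
v^2Nq\le2\log n,\qquad v^2\lambda_i\ge\tfrac14\log n .
\end{equation}
We have $h(\epsilon)\le\frac{1-2\eta}{1-\eta}h(v)$. So by \eqref{eq:h} there is $\kappa\in(0,1/3)$, depending only on $\eta$, with $\epsilon\le(1-3\kappa)v$. Set $u=(1-\kappa)v$, $v'=(1-2\kappa)v$ and
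\[
Y_i=R_i(u)\,\one_{\{-v\lambda_i\le Z_N(U_i)\le-v'\lambda_i\}}.
\]
We check \eqref{eq:Y} with $s=u$. The function $x\mapsto x+(1-v)\log(1-x)$ has maximum $h(v)$, so
\[
Y_i\le e^{\lambda_i(u+(1-v)\log(1-u))}\le e^{h(v)Nq}=n^{1-\eta}.
\]
On the event $Z_N(U_i)<-v\lambda_i$ take $z=v$, and on the event $Z_N(U_i)>-v'\lambda_i$ take $z=v'$. In either case
\[
\frac{R_i(u)}{R_i(z)}\le\exp\Bigl(-\lambda_i\Bigl[(1-z)\log\frac{1-z}{1-u}+z-u\Bigr]\Bigr)\le e^{-\lambda_i(z-u)^2/2}\le n^{-\kappa^2/8}.
\]
Here we used \eqref{eq:v} and the inequality $a\log(a/b)-a+b\ge(a-b)^2/2$ for $a,b\in(0,1]$. By \eqref{eq:R},
\[
\E Y_i\ge\E R_i(u)-n^{-\kappa^2/8}\bigl(\E R_i(v)+\E R_i(v')\bigr)\ge1-O(n^{-c}).
\]
Step 2 now shows that, except with probability $O(n^{-c})$, some $i$ has $Z_N(U_i)\le-v'\lambda_i$.

This deficit is also present shortly before time $N$. Let $\zeta=\min\{1/2,c_1\kappa^2/8\}$. By invariance, \eqref{eq:time} and \eqref{eq:v}, for each $i$,
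\[
\PP\bigl(Z_N(U_i)-Z_k(U_i)\le-\kappa v\lambda_i\text{ for some }k\in[(1-\zeta)N,N]\bigr)\le Ce^{-c_1\kappa^2v^2\lambda_i/\zeta}\le Cn^{-2}.
\]
Take a union bound over $i$. Except with probability $O(n^{-c})$, there is then an $i$ such that all integers $k\in[(1-\zeta)N,N]$ satisfy
\[
Z_k(U_i)<-(1-3\kappa)v\lambda_i\le-\epsilon k\mu(U_i).
\]

By Steps 3 and 4, each window $[(1-\zeta)N,N]$ with $N\le t$ contains a good time with probability $O(n^{-c})$. The integers in $[t/2,t]$ are covered by $O(1/\zeta)$ such windows, which proves (b).
\end{proof}

\subsection{Early times}

At a good time no ball has a large deficit. The balls tile $I$, so no tile has a large excess either. This forces a certain three-dimensional ergodic sum to be near the origin, which we rule out by a transience argument.

Choose $L$ with $2\sum_{j>L}\omega_j\le1/40$. Choose three distinct points $z_1,z_2,z_3$, interior to $L$-cylinders, with $f^jz_i\ne z_l$ for all $i,l$ and $1\le j\le L$. Lebesgue almost every triple will do. By continuity there are disjoint intervals $J_i^*\ni z_i$ whose union is $L$-free and which have a common measure $p_0$ with $0<p_0\le1/(40(2L+1))$. These intervals are fixed from now on. We use the maximum norm on $\R^3$.

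\begin{lma}\label{lem:smallball}
Let $J_i\subset J_i^*$ be intervals with $\mu(J_i)\ge p_0/2$, and put $\ZZ_N=(Z_N(J_i))_{i=1}^3$. For all $N\ge1$ and $r\ge N^{-1/24}$,
\[
\PP\bigl(|\ZZ_N|\le r\sqrt N\bigr)\le Cr^3,
\]
where $C$ does not depend on the intervals $J_i$.
\end{lma}

\begin{proof}
We use the multivariate Berry--Esseen theorem \cite{Be}. It states that if $\xi_1,\dots,\xi_k$ are i.i.d.\ centred vectors in $\R^3$ with identity covariance, then on convex sets the law of $k^{-1/2}\sum_i\xi_i$ differs from the standard Gaussian law by at most $Ck^{-1/2}\E|\xi_1|^3$.

We may assume that $N$ is large. Let $\ell\asymp\log N$ be the least integer with $2\theta_0^\ell\le N^{-2}$. Put $k=\lfloor N^{1/4}\rfloor$ and $b=\lfloor N/k\rfloor-2\ell$. Let $J_i'$ be the union of the $\ell$-cylinders contained in $J_i$. This is an interval with $\mu(J_i\setminus J_i')\le N^{-2}$, so $\mu(J_i')\ge p_0/3$. Define
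\[
\xi_a=\bigl(Z_b(J_i')\bigr)_{i=1}^3\circ f^{(a-1)(b+2\ell)}\qquad(1\le a\le k).
\]
These blocks omit at most $(2\ell+1)k$ of the first $N$ times. Except with probability $3/N$, the orbit avoids the sets $J_i\setminus J_i'$ before time $N$, and then
\begin{equation}\label{eq:blocks}
\Bigl|\ZZ_N-\sum_a\xi_a\Bigr|\le(2\ell+1)k+1\le r\sqrt N .
\end{equation}
The vector $\xi_1$ is almost everywhere constant on each $(b+\ell)$-cylinder. By repeated use of \eqref{eq:psi}, the joint law of $(\xi_a)$ is at most $(1+C\theta_0^\ell)^k\le2$ times the law of $k$ independent copies of $\xi_1$.

Next we bound the moments of $\xi_1$. The covariance of $\one_{J_i'}$ and $\one_{J_l'}\circ f^j$ has modulus at most $p_0^2$ for $1\le j\le L$, and at most $p_0\omega_j$ for $j>L$. So each entry of $b^{-1}\operatorname{Cov}(\xi_1)-\operatorname{diag}(\mu(J_i'))$ has modulus at most
\[
(2L+1)p_0^2+2p_0\sum_{j>L}\omega_j\le\frac{p_0}{20}.
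\]
Hence all eigenvalues of $\operatorname{Cov}(\xi_1)$ are at least $bp_0/6$. Lemma \ref{lem:tail}, applied to $J_i'$ and to its complement, gives $\E|\xi_1|^3\le Cb^{3/2}$. As $kb\asymp N$, the Berry--Esseen theorem yields
\[
\PP\Bigl(\Bigl|\sum_a\xi_a\Bigr|\le2r\sqrt N\Bigr)\le C(r^3+k^{-1/2})\le Cr^3 .
\]
Together with \eqref{eq:blocks} and $N^{-1}\le r^3$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:early}]
Take $\lceil1/(2\delta)\rceil$ points with spacing $2\delta$, placed symmetrically about $1/2$. They lie in $I$, and the $\delta$-balls around them partition $I$ up to a finite set, which almost every orbit avoids. Call these balls \emph{tiles}.

For small $\delta$, each $J_i^*$ contains an interval $J_i$ with $\mu(J_i)\ge p_0/2$ which is a union of tiles up to a finite set. The complement of $J_i$ is also such a union, and $Z_n(I\setminus J_i)=-Z_n(J_i)$. Summing the definition of a good time over tiles shows that, almost surely,
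\begin{equation}\label{eq:trap}
n\text{ is good}\quad\Longrightarrow\quad|\ZZ_n|\le\epsilon n .
\end{equation}

Let $N$ be a power of two with $1/(4\delta)\le N\le\delta\epsilon^{-2}$, and put $r=\max\{\epsilon\sqrt N,N^{-1/24}\}\le1$. Cover $[N,2N]$ by at most $2r^{-5/2}$ windows $[n_0,n_0+\ell]$, where $n_0\in[N,2N]$ is an integer and $\ell=\lceil r^{5/2}N\rceil\le2r^{5/2}N$. If a window contains a good time $n$, then $|\ZZ_n|\le2r\sqrt N$ by \eqref{eq:trap}. So either
\[
|\ZZ_{n_0}|\le3r\sqrt N\qquad\text{or}\qquad\max_{0\le j\le\ell}|\ZZ_{n_0+j}-\ZZ_{n_0}|\ge r\sqrt N .
\]
The first event has probability at most $Cr^3$ by Lemma \ref{lem:smallball}. By \eqref{eq:time}, applied to the $J_i$ and their complements, the second has probability at most $Ce^{-cr^{-1/2}}\le Cr^3$. Therefore
\[
\PP([N,2N]\text{ contains a good time})\le Cr^{1/2}\le C\bigl((\epsilon^2N)^{1/4}+N^{-1/48}\bigr).
\]
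Every good time is at least $1/(2\delta)$, since each tile must have been visited. Summing over the powers of two above gives $\PP(\BT\le\delta\epsilon^{-2})\le C(\delta^{1/4}+\delta^{1/48})$.
\end{proof}

\section{Multifractal estimates for the cover time}\label{sec:mf}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $\psi=\phi+D\chi$, a H\"older function on the full shift. By \eqref{eq:D}, every invariant $\nu$ has $\int\psi\,d\nu\ge0$, with equality exactly when $\nu$ is extremal. Applying this to periodic orbits and using bounded distortion, we find $C_0>0$ such that $S_n\psi\ge-C_0$ everywhere, for all $n$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:psiw}
\mu(I_w)\asymp|I_w|^De^{S_{|w|}\psi}\quad\text{on }[w].
\end{equation}
In particular $m_\delta\gtrsim\delta^D$.

Let $\nu$ be extremal. Markov's inequality for $S_n\psi+C_0$ gives $\nu(S_n\psi\le C_0)\ge1/2$. On this set $S_k\psi\le2C_0$ for all $k\le n$. Taking $n$ larger than the length of every word in $\W_{R\delta}$, we obtain a constant $C_2$ with
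\begin{equation}\label{eq:half}
\sum_{w\in\W_{R\delta}:\ \mu(I_w)\le C_2\delta^D}\nu([w])\ge\frac12 .
\end{equation}
The sum is therefore non-empty, and \eqref{eq:sandwich} gives $m_\delta\asymp\delta^D$. This identifies $D$ with the exponent in \eqref{eq:JT}. The two bounds on $T_\delta$ now follow from Lemma \ref{lem:light}(a) and \eqref{eq:T}.

Suppose that an extremal measure $\nu$ has entropy $s>0$. Almost all its ergodic components are extremal, so we may take $\nu$ to be ergodic. All words in $\W_{R\delta}$ have length at least $k=\lfloor c\log(1/\delta)\rfloor$. By the Shannon--McMillan--Breiman theorem, for small $\delta$ the $k$-cylinders of $\nu$-measure greater than $e^{-ks/2}$ have total $\nu$-measure at most $1/4$. So the sum in \eqref{eq:half} has at least $e^{ks/2}/4$ terms. By \eqref{eq:sandwich} we get $\NN(C_2\delta^D)\ge\delta^{-c}$, and hence $T_\delta\gtrsim\delta^{-D}\log(1/\delta)$.

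Conversely, suppose that $T_\delta\gtrsim\delta^{-D}\log(1/\delta)$ along a sequence $\delta\to0$. Along this sequence \eqref{eq:T} gives $p_*\asymp\delta^D$, and then $\NN(p_*)\ge\delta^{-c}$. By \eqref{eq:sandwich} and \eqref{eq:psiw}, at least $\delta^{-c}$ words $w\in\W_\delta$ have $S_{|w|}\psi\le C$ on $[w]$. Their lengths are comparable to $\log(1/\delta)$. Hence there is $s>0$ such that, for infinitely many $n$, at least $e^{sn}$ words of length $n$ have this property.

It follows that $P(-t\psi)\ge s$ for every $t>0$. By the variational principle, the equilibrium state $\nu_t$ of $-t\psi$ has entropy at least $s$ and satisfies $\int\psi\,d\nu_t\le(\log M)/t$. Any weak limit point as $t\to\infty$ is extremal. Its entropy is at least $s$, by upper semicontinuity.
\end{proof}

\begin{eg}\label{eg}
Let $f$ have linear full branches on intervals of lengths $r_1,\dots,r_M$, and let $\mu$ be the Bernoulli measure with positive weights $\pi_1,\dots,\pi_M$. Then $D=\max_i\log\pi_i/\log r_i$. Suppose that the maximum is attained only at $i=1$.

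A word with $k$ letters different from $1$ has $\mu(I_w)\ge|I_w|^De^{ck}$. So if $w\in\W_\delta$ and $\mu(I_w)\le xm_\delta$ with $x\ge1$, then $k\le C(1+\log x)$. Counting such words and using \eqref{eq:sandwich} gives
\[
\log(1+\NN(xm_\delta))\lesssim(1+\log x)\log\log(1/\delta).
\]
Divide by $xm_\delta$ and take the supremum over $x$. With Theorem \ref{thm:size} this gives $T_\delta\asymp\delta^{-D}\log\log(1/\delta)$. Hence, for small $\delta$ and all $\epsilon$,
\[
\E\CT\asymp\delta^{-D}\log\log(1/\delta),\qquad\E\BT\asymp\epsilon^{-2}\delta^{-D}\log\log(1/\delta).
\]
\end{eg}

\begin{proof}[Proof of Corollary \ref{cor:acip}]
Write $\rho_0=\min\rho$. Every $\delta$-ball has measure at least $\delta\rho_0$. A ball of measure less than $2\delta\rho_0$ contains an endpoint of $I$, so $\NN(p)\le2$ for $p<2\delta\rho_0$. Hence
\[
T_\delta\le\max\left\{\frac{\log3}{\delta\rho_0},\ \frac{\log(2+1/(2\delta))}{2\delta\rho_0}\right\}.
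\]
For each $\eta>0$ there is an interval on which $\rho\le\rho_0+\eta$. Therefore $\NN(2\delta(\rho_0+\eta))\ge c_\eta/\delta$ for small $\delta$. These two bounds give $T_\delta\sim\log(1/\delta)/(2\delta\rho_0)$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
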